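\documentclass[oneside,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hT}{\widehat{T}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Secant defects]{Two secant defects characterize the minimal rational tangents of Hermitian symmetric spaces and symplectic Grassmannians}
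\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first two secant defects of a secant defective projective manifold satisfy Zak's inequality $\delta_2\geq 2\delta_1$. We classify the cases of equality, in every dimension and codimension. They are isomorphic projections of the varieties of minimal rational tangents of irreducible compact Hermitian symmetric spaces of rank at least three and of symplectic Grassmannians. This strengthens Zak's classification of Scorza varieties, in which all the defects and the dimension of the linear span are assumed to be extremal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An irreducible compact Hermitian symmetric space $M$ can be recovered from its variety of minimal rational tangents (VMRT) $X\subset \PP T_o(M)$. Landsberg and Manivel \cite{LM} parametrize $M$ by the equations of the higher secant varieties of $X$, and Ding \cite{Ding} resolves this parametrization by blowing up these secant varieties one after another. The dimensions of the centers obey a simple rule. In this article we show that the first instance of this rule, a single relation among three dimensions, already determines the possible manifolds $X$.

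Let $X\subset\PP^N$ be a smooth, irreducible, nondegenerate complex projective variety of dimension $n$. Let $\Sec^kX$ be the closure of the union of the linear spans of $k+1$ points of $X$. Thus $\Sec^0X=X$, and $\Sec X=\Sec^1X$ is the usual secant variety. Let $k_0$ be the least integer with $\Sec^{k_0}X=\PP^N$.

\begin{definition}
The $k$-th secant defect of $X$ is
\[\delta_k=\dim\Sec^{k-1}X+n+1-\dim\Sec^kX .\]
We write $\delta=\delta_1$, and we call $X$ secant defective if $\delta>0$ and $\Sec X\neq\PP^N$.
\end{definition}

If $X$ is the VMRT of a Hermitian symmetric space of rank $r$, the Restricted Root Theorem gives $\delta_k=k\delta$ for $k\leq r-1$. Zak proved that the defects can never grow more slowly, and he classified the varieties for which the resulting bound on $N$ is attained. Put
\[B(n,\delta)=-1+\sum_{k=0}^{\lfloor n/\delta\rfloor}(n+1-k\delta).\]

\begin{theorem}[{\cite[Chapters V and VI]{Zak}, see also \cite{Fa}}]\label{thmZak}
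Let $X$ be secant defective. Then $\delta_k\geq\delta_{k-1}+\delta$ for $2\leq k\leq k_0$, and hence $N\leq B(n,\delta)$. If $N=B(n,\delta)$, then $X$ is $v_2(\PP^n)$, $\PP^a\times\PP^b$ with $|a-b|\leq1$, $\Gr(2,m)$ or $\mathbb{OP}^2$.
\end{theorem}

The varieties with $N=B(n,\delta)$ are called Scorza varieties. The condition means that $\delta_k=k\delta$ for all $k\leq k_0$ and, in addition, that $k_0=\lfloor n/\delta\rfloor$. Their relation with Jordan algebras is explained in \cite{Ch}. The extensions in \cite{MSS,Han} concern manifolds whose span is nearly maximal, and the one in \cite{CC} concerns the extremal cases of a higher version of Zak's theorem on linear normality. We keep only the equation $\delta_2=2\delta$, that is,
\[\dim\Sec^2X=3\dim\Sec X-3\dim X-1,\]
and we assume nothing about $N$, $k_0$ or the other defects.

\begin{mainthm}
Let $X\subset\PP^N$ be a smooth secant defective variety with $\delta_2=2\delta_1$. Then $\delta_1\in\{1,2,4,8\}$, and $X$ is one of the following varieties or an isomorphic projection of it.
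\begin{enumerate}
\item $(\delta_1=1)$ The Veronese variety $v_2(\PP^n)$ with $n\geq2$, or its projection from the span of $v_2(\PP^s)$, where $\PP^s\subset\PP^n$ is a linear subspace and $0\leq s\leq n-3$.
\item $(\delta_1=2)$ The Segre variety $\PP^a\times\PP^b$ with $a,b\geq2$.
\item $(\delta_1=4)$ The Grassmannian $\Gr(2,m)$ with $m\geq6$, in its Pl\"ucker embedding.
\item $(\delta_1=8)$ The Cayley plane $\mathbb{OP}^2\subset\PP^{26}$.
\end{enumerate}
Conversely, these varieties are secant defective and satisfy $\delta_2=2\delta_1$. An isomorphic projection of one of them has these properties if and only if it preserves the dimension of $\Sec^2$.
\end{mainthm}

The list consists of the VMRTs of the Hermitian symmetric spaces of rank at least three and of the symplectic Grassmannians of isotropic subspaces of dimension at least three (see Table \ref{table}). Together with the recognition theorems of Mok and Hwang--Li, this gives a numerical characterization of these spaces.

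\begin{corollary}\label{corFano}
Let $M$ be a Fano manifold of Picard number one with a family of minimal rational curves. Suppose that the VMRT at a general point is smooth, irreducible, nondegenerate, linearly normal and secant defective with $\delta_2=2\delta_1$. Then $M$ is an irreducible compact Hermitian symmetric space of rank at least three, or a symplectic or odd symplectic Grassmannian. If $\delta_1\geq2$, only the first case occurs.
\end{corollary}

We also obtain the manifolds near Zak's bound for every value of $\delta$. For $\delta=1$ the next statement is due to Han \cite{Han}, after earlier work of Mu\~noz, Sierra and Sol\'a Conde \cite{MSS}.

\begin{corollary}\label{corGap}
A smooth secant defective variety with $N\geq B(n,\delta)-\lfloor n/\delta\rfloor+2$ is one of the varieties in the Main Theorem or an isomorphic projection of it.
\end{corollary}

Let us look at the family in the list which is not homogeneous.

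\begin{example}\label{exInner}
Let $K\subset U$ be vector spaces of dimensions $s+1$ and $n+1$, where $n-s\geq3$. The projection of $v_2(\PP U)$ to $\PP(\Sym^2U/\Sym^2K)$ is an embedding of the blow-up of $\PP U$ along $\PP K$. Three general vectors $p_0,p_1,p_2\in U$ are independent modulo $K$. Hence the sum $p_0U+p_1U+p_2U$ of three affine tangent spaces meets $\Sym^2K$ trivially. By Terracini's lemma the first two defects are those of the Veronese variety, namely $\delta_1=1$ and $\delta_2=2$.
\end{example}

The main idea is to compute $\delta_k$ from the second fundamental form at a single point. Let $\gamma_k$ be the dimension of the locus along which a general tangent space of $\Sec^kX$ touches $X$ (see Section \ref{secContact}). One has $\gamma_k\geq\delta_k$, so the following sharpens Zak's inequality.

\begin{theorem}\label{thmIneq}
If $X$ is smooth and secant defective, then $\delta_k\geq\gamma_{k-1}+\delta$ for $2\leq k\leq k_0$.
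\end{theorem}

Like Zak's theorem on tangencies and its refinement by Sierra \cite{Si}, this rests on the Fulton--Hansen theorem. When $\delta_2=2\delta$ it gives $\gamma_1=\delta$, so that two general points of $X$ lie on a quadric of dimension $\delta$. The normal space of this quadric in $X$ is a Clifford module. Such modules were found by Landsberg \cite{La} and studied further by Nash \cite{Na}. The new point is that the equality forces a general vector to generate a submodule of dimension exactly $\delta$. It follows that either $X$ is a Severi variety or $\delta\in\{1,2,4\}$. For $\delta=2,4$ we then construct linear subspaces of dimension at least $n/2$ in $X$. For $\delta=1$ we construct a divisor of degree one on conics. The classifications of Sato and of Ionescu--Russo finish the proof. They are used in a similar way in \cite{FH} and \cite{Han} respectively.

Section \ref{secPre} collects the known results that we use. In Section \ref{secCliff} we prove Theorem \ref{thmIneq} and construct the Clifford module. The Main Theorem and its corollaries are proved in Section \ref{secProof}.

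\subsection*{Notations}
We work over $\CC$, and $\PP^N=\PP V$ is the space of lines in $V$. We use the same letter for a point of $X$ and for a vector representing it. The affine tangent space at $x$ is $\hT_x\subset V$, and we write $\hT_i$ for $\hT_{x_i}$. The Grassmannian of two-dimensional subspaces of $\CC^m$ is $\Gr(2,m)$, and $M_d$ is the algebra of complex $d\times d$ matrices.

\section{Preliminaries on secant varieties}\label{secPre}

General references for this section are \cite{Zak} and \cite{RuB}.

\subsection{Tangent spaces and the second fundamental form}

By Terracini's lemma, for general $x_0,\dots,x_k\in X$ the affine tangent space of $\Sec^kX$ at a general point of their span is $\hT_0+\dots+\hT_k$. Therefore
\begin{equation}\label{terracini}
\delta_k=\dim\ \hT_0\cap(\hT_1+\dots+\hT_k).
\end{equation}
If $k\leq k_0$, then $\hT_1+\dots+\hT_k$ is a proper subspace of $V$. It does not contain the general point $x_0$, so $\delta_k\leq n$.

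For an irreducible closed subvariety $Y\subset X$, let $T(Y,X)=\bigcup_{y\in Y}\PP\hT_y$ and let $S(Y,X)$ be the join of $Y$ and $X$. We use the Fulton--Hansen theorem in the following form.

\begin{theorem}[{\cite[Theorem I.1.4]{Zak}}]\label{thmFH}
Either $T(Y,X)=S(Y,X)$, or $\dim T(Y,X)=\dim Y+n$ and $\dim S(Y,X)=\dim Y+n+1$.
\end{theorem}

Fix $x_0\in X$ and put $T=\hT_0/\CC x_0$. The second fundamental form is a symmetric bilinear map $T\times T\to V/\hT_0$, which we write as a product $(c,v)\mapsto cv$. It is characterized as follows. If $x(s)$ is an arc in the affine cone over $X$ with $x(0)=x_0$ and $x'(0)=c$, and if $v(s)\in\hT_{x(s)}$, then
\begin{equation}\label{II}
v'(0)\equiv c\,v(0)\pmod{\hT_0}.
\end{equation}
Let $W\subset V/\hT_0$ be the closure of the image of the affine cone over $X$. It is the cone over the tangential projection of $X$ from $x_0$. The next lemma goes back to Scorza, see \cite[Theorem 2.3]{Ru}.

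\begin{lemma}\label{lemDom}
If $X$ is secant defective and $x_0$ is general, then $a\mapsto a^2$ is a dominant map $T\to W$, and $\dim aT=n+1-\delta$ for general $a\in T$.
\end{lemma}

\begin{proof}
Theorem \ref{thmFH} with $Y=X$ gives $T(X,X)=\Sec X$. By \eqref{II}, the affine tangent space of $T(X,X)$ at a general $a\in\hT_0$ is the preimage of $aT$ in $V$. Hence $\dim aT=n+1-\delta$. By \eqref{terracini} this is also the dimension of $W$. If $x(s)$ is an arc with velocity $a$, then $a^2$ is the limit of $2x(s)/s^2$ in $V/\hT_0$, so $a^2\in W$. The differential of $a\mapsto a^2$ has image $aT$, so the map is dominant.
\end{proof}

Thus for general $a\in T$ there is a general point $x_1\in X$ with $a^2\equiv x_1 \pmod{\hT_0}$, and conversely. We say that $a$ and $x_1$ are \emph{associated}. Computing the tangent space of $W$ at $a^2$ in two ways, we get
\begin{equation}\label{assoc}
aT=T_{a^2}W=(\hT_0+\hT_1)/\hT_0 .
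\end{equation}

\subsection{Three classification theorems}

From Theorem \ref{thmZak} we only use the classification of Severi varieties.

\begin{theorem}[{\cite[Chapter IV]{Zak}}]\label{thmSeveri}
If $N=\frac{3n}{2}+2$ and $\Sec X\neq\PP^N$, then $X$ is $v_2(\PP^2)$, $\PP^2\times\PP^2$, $\Gr(2,6)$ or $\mathbb{OP}^2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2]{IR}}]\label{thmIR}
Suppose that $X$ is linearly normal and that two general points of $X$ lie on a smooth conic in $X$. Then either $\Pic X$ is generated by $\OO_X(1)$, or $X$ is projectively equivalent to one of the following:
\begin{enumerate}
\item $v_2(\PP^n)$, or its projection from the span of $v_2(\PP^s)$ with $0\leq s\leq n-2$;
\item a Segre variety $\PP^a\times\PP^b$ with $a,b\geq1$;
\item a smooth hyperplane section of a Segre variety $\PP^a\times\PP^b$ with $a,b\geq2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Main Theorem]{Sa}, \cite[Corollary 5.3]{NO}}]\label{thmSato}
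Suppose that $n\geq2$ and that $X$ is covered by linear subspaces of dimension at least $n/2$. Then $X$ is isomorphic to a projective space, a projective bundle with base and fibers of positive dimension, a quadric, or a Grassmannian $\Gr(2,m)$.
\end{theorem}

\subsection{Defects of the examples}

Table \ref{table} lists the varieties of the Main Theorem. The second row is Example \ref{exInner}. In the other rows $\Sec^kX$ consists of the tangent vectors of $M$ of rank at most $k+1$, and the defects are well known \cite[Chapter VI]{Zak}. In every row $\delta_2\leq n$, so $\Sec X\neq\PP^N$.

\begin{table}[h]
\centering
\caption{The linearly normal manifolds with $\delta_2=2\delta_1$}\label{table}
\begin{tabular}{|l|c|c|l|}
\hline
$X$ & $\delta_1$ & $\delta_2$ & Fano manifold $M$ with VMRT $X$\\ \hline
$v_2(\PP^n)$, $n\geq2$ & 1 & 2 & Lagrangian Grassmannian of $\CC^{2n+2}$\\ \hline
$\mathrm{Bl}_{\PP^s}\PP^n$, $0\leq s\leq n-3$ & 1 & 2 & symplectic Grassmannian $\Gr_\omega(n-s,2n+1-s)$\\ \hline
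$\PP^a\times\PP^b$, $a,b\geq2$ & 2 & 4 & $\Gr(a+1,a+b+2)$\\ \hline
$\Gr(2,m)$, $m\geq6$ & 4 & 8 & spinor variety of $\CC^{2m}$\\ \hline
$\mathbb{OP}^2$ & 8 & 16 & $E_7/P_7$\\ \hline
\end{tabular}
\end{table}

\begin{lemma}\label{lemExclude}
A variety in cases (1)--(3) of Theorem \ref{thmIR} which is secant defective with $\delta_2=2\delta_1$ appears in Table \ref{table}.
\end{lemma}

\begin{proof}
The secant varieties of the conic, of $\PP^1\times\PP^b$ and of the projection with $s=n-2$ fill the ambient space. It remains to exclude a section $X=\{h=0\}$ of $\PP^a\times\PP^b$, where $a,b\geq2$ and $a+b=n+1$.

Take three general points $p_i\otimes q_i$ of $X$. The $p_i$ are independent, so are the $q_i$, and $h(p_0\otimes q_1)\neq0$. Thus $\hT_0\cap\hT_1$ is the kernel of $h$ on $\langle p_0\otimes q_1,p_1\otimes q_0\rangle$, and $\delta_1=1$. The three tangent spaces of the Segre variety span a space of dimension $3(n+2)-6$ on which $h\neq0$. Hence $3(n+1)-\delta_1-\delta_2\leq3n-1$, that is, $\delta_2\geq3$.
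\end{proof}

\section{Contact loci and construction of the Clifford module}\label{secCliff}

From now on $X$ is secant defective and $x_0\in X$ is a general point.

\subsection{Contact loci and Zak's inequality}\label{secContact}

Let $1\leq k<k_0$, let $x_0,\dots,x_k$ be general points, and put
\[L=\hT_0+\dots+\hT_k\neq V,\qquad \overline L=L/\hT_0 .\]
Consider the rational map $g\colon x\mapsto\hT_x+\hT_1+\dots+\hT_k$ from $X$ to a Grassmannian. The \emph{contact locus} $\Gamma_k$ is the closure of the component through $x_0$ of the fiber of $g$, and $\gamma_k=\dim\Gamma_k$.

For $c\in T$, the differential $dg(c)$ is a linear map $L\to V/L$. It vanishes on $\hT_1+\dots+\hT_k$, and by \eqref{II} it sends $v\in\hT_0$ to the class of $cv$. By generic smoothness, the tangent space of $\Gamma_k$ at $x_0$ is therefore
\begin{equation}\label{G}
G_k=\{c\in T: cT\subset\overline L\}.
\end{equation}
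If $v\in\hT_0\cap(\hT_1+\dots+\hT_k)$, the two descriptions of $dg(c)$ give $cv\in\overline L$ for all $c$. This intersection does not contain $x_0$, so it embeds in $G_k$. Thus
\begin{equation}\label{gammadelta}
\gamma_k\geq\delta_k .
\end{equation}

\begin{lemma}\label{lemInj}
Multiplication by a general $a\in T$ is injective on $G_k$.
\end{lemma}

\begin{proof}
We have $T(\Gamma_k,X)\subset\PP L$, whereas $S(\Gamma_k,X)$ contains the nondegenerate variety $X$. By Theorem \ref{thmFH}, $\dim T(\Gamma_k,X)=\gamma_k+n$. So the map
\[\{(y,a):y\in\Gamma_k,\ a\in\hT_y\}\longrightarrow V,\qquad (y,a)\longmapsto a,\]
is generically finite onto its image, and hence an immersion at a general point $(y,a)$. By \eqref{II}, this says that multiplication by $a$ is injective on $T_y\Gamma_k$.

We may take $y$ close to $x_0$. Then $(y,x_1,\dots,x_k)$ lies in the dense open subset of $X^{k+1}$ over which the spaces $L$ and $G_k$ form vector bundles, and $T_y\Gamma_k$ is the corresponding space $G_k$. Injectivity is an open condition, so it holds for a general tuple and a general $a$.
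\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIneq}]
Put $L=\hT_0+\dots+\hT_{k-1}$. Let $a\in T$ be general and let $x_k$ be an associated point. By \eqref{assoc},
\[aT\cap\overline L=\big((\hT_k\cap L)+\hT_0\big)/\hT_0,\]
and this space has dimension $\delta_k-\delta$ by \eqref{terracini}. By \eqref{G} and Lemma \ref{lemInj}, multiplication by $a$ gives an injection
\begin{equation}\label{key}
G_{k-1}\hookrightarrow aT\cap\overline L .
\end{equation}
Hence $\gamma_{k-1}\leq\delta_k-\delta$.
\end{proof}

\subsection{The quadric through two general points}

The next statement is a form of Scorza's lemma (see \cite{CC,RuB}). The smoothness of the quadric goes back to Fujita and Roberts \cite{FR}. We include a proof.

\begin{proposition}\label{propQuadric}
If $\gamma_1=\delta$, then $\Gamma_1$ is a smooth quadric of dimension $\delta$ passing through $x_0$ and $x_1$.
\end{proposition}

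\begin{proof}
Let $\Gamma_1'$ be the contact locus through $x_1$ obtained by exchanging the two points. By the description of $dg$ above, the differential of the map $(x_0,x_1)\mapsto\hT_0+\hT_1$ has kernel $T_{x_0}\Gamma_1\oplus T_{x_1}\Gamma_1'$. By Terracini's lemma, the Gauss image of $\Sec X$ therefore has dimension $2(n-\delta)$.

Let $u$ be a general point of the line $\ell=\langle x_0,x_1\rangle$, and let $\Pi$ be the closure of the Gauss fiber of $\Sec X$ through $u$. It is a linear space \cite[Theorem I.2.3]{Zak}, and its dimension is
\[(2n+1-\delta)-2(n-\delta)=\delta+1.\]
By Terracini's lemma $\Pi$ contains the lines joining $x_1$ to the points of $\Gamma_1$ near $x_0$. So it contains $\Gamma_1$, and likewise $\Gamma_1'$. Thus $Q=\Gamma_1\cup\Gamma_1'$ is a hypersurface in $\Pi$.

Since $\Sec X\neq\PP^N$, the codimension of $X$ is at least two. By the trisecant lemma, $\ell$ meets $X$ only at $x_0$ and $x_1$. It is not tangent to $X$ there, since $x_1\notin\hT_0$ and $x_0\notin\hT_1$. Hence $Q$ has degree two.

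Finally, consider the triples $(y,Z,v)$, where $Z\subset X$ is a subscheme of length two, $y\in Z$, and $v$ lies on the line spanned by $Z$. They form a $\PP^1$-bundle over the blow-up of $X\times X$ along the diagonal. This is a smooth variety of dimension $2n+1$, so its fiber over the general point $u\in\Sec X$ is smooth of pure dimension $\delta$. The map $y\mapsto(y,Q\cap\langle y,u\rangle,u)$ embeds $Q$ in this fiber. So $Q$ is smooth, hence irreducible, and $Q=\Gamma_1$.
\end{proof}

For the rest of this section assume that $\gamma_1=\delta$. For $a\in T$ put
\[A_a=\{c\in T:cT\subset aT\},\qquad E_a=T/A_a .\]
Clearly $a\in A_a$. If $a$ is general and $x_1$ is an associated point, then $A_a=G_1$ by \eqref{assoc} and \eqref{G}. So $A_a$ is the tangent space at $x_0$ of the smooth quadric $\Gamma_1$, which is spanned by this tangent space and $x_1$. Consequently, over a dense open subset $T^\circ\subset T$ the spaces $A_a$ form a vector bundle of rank $\delta$, and
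\begin{equation}\label{q}
c^2=q_a(c)\,a^2\qquad(c\in A_a),
\end{equation}
where $a^2\neq0$ and $q_a$ is a nondegenerate quadratic form with $q_a(a)=1$. We call $c\in A_a$ \emph{null} if $q_a(c)=0$. A nonzero null vector is tangent to a line of the quadric, hence to a line in $X$. We shrink $T^\circ$ so that $\dim aT=n+1-\delta$ on it.

\subsection{The Clifford module}

Let $a\in T^\circ$. The kernel of multiplication by $a$ has dimension $\delta-1$. By \eqref{q} it is the orthogonal complement $a^\perp\subset A_a$. Hence multiplication by $a$ induces an isomorphism
\begin{equation}\label{iso}
E_a\xrightarrow{\ \sim\ }aT/\CC a^2 .
\end{equation}
Multiplication by any $c\in A_a$ also induces a map $E_a\to aT/\CC a^2$. We can therefore define a linear map $\rho_a\colon A_a\to\End(E_a)$ by
\[cw\equiv a\cdot\rho_a(c)w\pmod{a^2}.\]
Note that $\rho_a(a)=1$.

A second operator records how the subspace $A_a$ moves with $a$. Given $c\in A_a$ and $w\in T$, choose an arc $c(s)\in A_{a+sw}$ with $c(0)=c$. Let $\sigma_a(c)w\in E_a$ be the class of $c'(0)$. It does not depend on the arc, and it is bilinear in $c$ and $w$. We also put $c^*=2q_a(a,c)a-c$. The map $c\mapsto c^*$ is an isometry of $A_a$.

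\begin{proposition}\label{propCliff}
The map $\sigma_a(c)\colon T\to E_a$ factors through $E_a$, where it equals $\rho_a(c^*)$. Moreover
\[\rho_a(c)\rho_a(c^*)=\rho_a(c^*)\rho_a(c)=q_a(c).\]
In particular:
\begin{enumerate}
\item $E_a$ is a module over the Clifford algebra of the nondegenerate quadratic space $(a^\perp,-q_a)$, which has dimension $\delta-1$;
\item if $\rho_a(c)$ is not invertible, then $c$ is null;
\item if $f\neq0$ is null, then $\ker\rho_a(f)=\im\rho_a(f^*)=\im\sigma_a(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar w$ be the class of $w$ in $E_a$. Differentiating $c(s)^2=q_{a+sw}(c(s))\,(a+sw)^2$ at $s=0$ gives $c\,c'(0)\equiv q_a(c)\,aw \pmod{a^2}$. This means that
\[\rho_a(c)\sigma_a(c)w=q_a(c)\bar w .\]
The arc $c(s)=a+sw$ shows that $\sigma_a(a)w=\bar w$. Polarizing the displayed identity at $(a,c)$, we get
\[\sigma_a(c)w+\rho_a(c)\bar w=2q_a(a,c)\bar w .\]
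Thus $\sigma_a(c)=\rho_a(c^*)$, and this operator commutes with $\rho_a(c)$. This proves the first assertions and (2). For $c\in a^\perp$ we get $\rho_a(c)^2=-q_a(c)$, which is (1).

For (3), we have $\rho_a(f)\rho_a(f^*)=0$. Choose $h\in A_a$ with $2q_a(f,h)=1$. Polarization gives $\rho_a(f^*)\rho_a(h)+\rho_a(h^*)\rho_a(f)=1$, so $\ker\rho_a(f)\subset\im\rho_a(f^*)$.
\end{proof}

We denote by $R_a\subset\End(E_a)$ the algebra generated by $\rho_a(A_a)$. It is the image of the Clifford algebra.

\section{Proof of the Main Theorem}\label{secProof}

In Sections \ref{secLem}--\ref{secOne} we assume that $\delta_2=2\delta$. Theorem \ref{thmIneq} and \eqref{gammadelta} give $\gamma_1=\delta$, so all of Section \ref{secCliff} applies. Also $n\geq\delta_2=2\delta$.

\subsection{Some lemmas}\label{secLem}

\begin{lemma}\label{lemPair}
There is a dense open subset $\Omega\subset T^\circ\times T^\circ$, symmetric in the two factors, such that the following holds for $(a,b)\in\Omega$.
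\begin{enumerate}
\item $a^2\notin bT$, and $aT\cap bT=aA_b=bA_a$ has dimension $\delta$.
\item $A_b$ maps injectively to $E_a$, and its image is the $R_a$-submodule generated by the class $\bar b$ of $b$.
\item For $c\in A_a$ and $f\in A_b$, we have $cf=0$ if and only if $\rho_a(c)\bar f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ and $a$ be general, with associated points $x_1$ and $x_2$. Since $x_2\notin\hT_0+\hT_1$, we have $a^2\notin bT$. Put $D=aT\cap bT$. For $k=2$, the injection \eqref{key} is multiplication by $a$ from $A_b$ to $D$. The first space has dimension $\delta$ and the second has dimension $\delta_2-\delta=\delta$. So it is an isomorphism, and (1) follows by symmetry.

By (1), $D$ maps injectively to $aT/\CC a^2$. Hence $A_b$ maps injectively to $E_a$, and its image corresponds to $D$ under \eqref{iso}. For $c\in A_a$ and $f\in A_b$, the product $cf$ lies in both $aT$ and $bT$, by the definition of $A_a$ and $A_b$. So $cf\in D$. This proves (3), and it shows that the image of $A_b$ is a submodule. Finally, $bA_a=D$ says that this image equals $\rho_a(A_a)\bar b$.
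\end{proof}

\begin{lemma}\label{lemSeveri}
If $n=2\delta$, then $X$ is $v_2(\PP^2)$, $\PP^2\times\PP^2$, $\Gr(2,6)$ or $\mathbb{OP}^2$.
\end{lemma}

\begin{proof}
We have $\delta_2=n$. By \eqref{terracini}, the projection from $\hT_1+\hT_2$ maps $X$ to a point. So $\hT_1+\hT_2$ is a hyperplane in $V$, and $N=2n+2-\delta=\frac{3n}{2}+2$. Now apply Theorem \ref{thmSeveri}.
\end{proof}

\begin{lemma}\label{lemAlgebra}
If $n>2\delta$, then $\delta=1$, $2$ or $4$. For general $a$, the algebra $R_a$ is respectively $\CC$, $\CC\times\CC$ or $M_2$, and the image of $A_b$ in $E_a$ is a free $R_a$-module of rank one whenever $(a,b)\in\Omega$.
\end{lemma}

\begin{proof}
Put $d=2^{\lfloor(\delta-1)/2\rfloor}$. The Clifford algebra is $M_d$ if $\delta$ is odd and $M_d\times M_d$ if $\delta$ is even. Accordingly $E_a=\bigoplus_i\CC^d\otimes\CC^{m_i}$, with one or two summands. A general vector of $E_a$ generates a submodule of dimension $\sum_i d\min(d,m_i)$. By Lemma \ref{lemPair}(2),
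\[\sum_i d\min(d,m_i)=\delta<n-\delta=\sum_i d\,m_i .\]
So some $m_i$ exceeds $d$, and $d^2\leq\delta$. Since $d^2=2^{\delta-1}$ for odd $\delta$ and $d^2=2^{\delta-2}$ for even $\delta$, we get $\delta\in\{1,2,4\}$.

If $\delta=2$, then $d=1$ and both summands are nonzero. If $\delta=4$, then $d=2$ and only one summand is nonzero. This determines $R_a$. In each case $\dim R_a=\delta$, so a cyclic module of dimension $\delta$ is free.
\end{proof}

\subsection{Linear subspaces of large dimension}

\begin{proposition}\label{propLinear}
If $n>2\delta$ and $\delta\in\{2,4\}$, then $X$ contains a linear subspace of dimension at least $n/2$ through $x_0$.
\end{proposition}

\begin{proof}
Let $\mu$ be the maximum of $\dim\ker\rho_a(c)$ over the nonzero null vectors $c\in A_a$. It takes the same value for all $a$ in a dense open subset of $T$. By Proposition \ref{propCliff}(3), the kernels of $\rho_a(c)$ and $\rho_a(c^*)$ have complementary dimensions. Hence $\mu\geq(n-\delta)/2$. We will also use that every nonzero proper right ideal of $R_a$ has dimension $\delta/2$, which is clear from Lemma \ref{lemAlgebra}.

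Fix a general pair $(a,b)\in\Omega$ and a nonzero null vector $f\in A_b$ with $\dim\ker\rho_b(f)=\mu$. Define linear subspaces
\[P=\{c\in A_a:cf=0\},\qquad \Lambda=\{w\in T:Pw=0\}.\]
We show that $\dim\Lambda=\delta/2+\mu$ and that all nonzero vectors of $\Lambda$ are tangent to lines in $X$.

\emph{Step 1: an upper bound for $\dim\Lambda$.} The element $\rho_b(f)\in R_b$ is not invertible. It is nonzero by Lemma \ref{lemPair}(3), because $af\neq0$. By Lemmas \ref{lemPair} and \ref{lemAlgebra}, applied to the pair $(b,a)$, the space $P$ is isomorphic to the right annihilator of $\rho_b(f)$ in $R_b$. So $\dim P=\delta/2$.

For $c\in P$, the operator $\rho_a(c)$ kills $\bar f\neq0$, so $c$ is null. Thus $P$ is a maximal isotropic subspace of $A_a$, and \eqref{q} gives $\Lambda\cap A_a=P^\perp=P$. The image of $\Lambda$ in $E_a$ lies in $\ker\rho_a(c)$ for every $c\in P$. Hence
\begin{equation}\label{upper}
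\dim\Lambda\leq\delta/2+\mu .
\end{equation}

\emph{Step 2: a family of null vectors in $\Lambda$.} Keep $a$ and $P$ fixed, and let $b'$ vary in the open set $\Omega_a=\{b':(a,b')\in\Omega\}$. By the same two lemmas,
\[\Lambda\cap A_{b'}\cong\{r\in R_a:\rho_a(P)\,r=0\}.\]
The right side is a right ideal which does not depend on $b'$. It is nonzero because $f\in\Lambda\cap A_b$, and it is proper because $Pb\neq0$. So the spaces $\Lambda\cap A_{b'}$ form a vector bundle $\mathcal P$ of rank $\delta/2$ over $\Omega_a$.

If $f'\in\Lambda\cap A_{b'}$, then $\rho_{b'}(f')$ kills the image of $P$ in $E_{b'}$, which is nonzero. So $f'$ is null. Therefore every nonzero vector in the image of the natural map $\pi\colon\mathcal P\to\Lambda$ is tangent to a line in $X$.

\emph{Step 3: the map $\pi$ is dominant.} Consider the differential of $\pi$ at $(b,f)$. Its image contains $\Lambda\cap A_b$, a subspace of $A_b$ of dimension $\delta/2$. For any $w\in T$, the arc $b+sw$ lifts to an arc in $\mathcal P$ through $(b,f)$. By the definition of $\sigma_b$, the image of the differential therefore maps onto $\im\sigma_b(f)$ in $E_b=T/A_b$. This space has dimension $\mu$ by Proposition \ref{propCliff}(3).

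So the differential has rank at least $\delta/2+\mu$. Comparing with \eqref{upper}, we see that $\pi$ is dominant and that
\[\dim\Lambda=\delta/2+\mu\geq n/2 .\]
The directions of the lines in $X$ through $x_0$ form a closed subset of $\PP T$. It contains $\PP\Lambda$ by Step 2. Hence the linear subspace through $x_0$ with tangent space $\Lambda$ lies in $X$.
\end{proof}

\subsection{The case of defect one}\label{secOne}

\begin{proposition}\label{propOne}
If $\delta=1$, then $\Pic X$ is not generated by $\OO_X(1)$.
\end{proposition}

\begin{proof}
Here $A_a=\CC a$ for general $a$, and multiplication by $a$ is injective. By \eqref{assoc}, the point $[a^2]\in\PP W$ determines $aT$, hence $A_a$, hence $[a]$. So $[a]\mapsto[a^2]$ is a birational map $\PP T\dashrightarrow\PP W$. Composing the tangential projection with its inverse, we obtain a rational map
\[\psi\colon X\dashrightarrow\PP T .\]
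We claim that $\psi$ maps any smooth conic $C\subset X$ through a general pair of points $x_1,x_2$ birationally onto a line.

Parametrize $C$ as $x_1+sv+s^2x_2$. Then $v\in\hT_1\cap\hT_2$. Let $a$ and $b$ be associated with $x_1$ and $x_2$. The image of $v$ in $V/\hT_0$ lies in $aT\cap bT$, which is $\CC ab$ by Lemma \ref{lemPair}(1). So the tangential projection of $C$ is the curve
\[a^2+2\lambda s\,ab+s^2b^2\]
for some $\lambda\in\CC$. The vectors $a^2,ab,b^2$ are independent, because $a^2\notin bT$ and multiplication by $b$ is injective. If $\lambda=0$, then $W$ contains the plane spanned by $a^2$ and $b^2$, so $a^2\in T_{b^2}W=bT$. This is false, so $\lambda\neq0$.

The variety $W\times W$ is smooth at $(a^2,b^2)$. At this point the differential of the addition map $W\times W\to V/\hT_0$ has kernel $aT\cap bT$, of dimension one. So the fiber over $a^2+b^2$ contains at most one germ of a curve through this point. On the other hand, for each $\kappa\neq0$ such that $W$ contains the curve $a^2+2\kappa s\,ab+s^2b^2$, this fiber contains the curve of pairs
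\[\big(\alpha a^2+\beta ab+(1-\alpha)b^2,\ \ (1-\alpha)a^2-\beta ab+\alpha b^2\big),\qquad\beta^2=4\kappa^2\alpha(1-\alpha),\]
which passes through $(a^2,b^2)$. We may take $\kappa=\lambda$. We may also take $\kappa=1$, since $(a+sb)^2\in W$. Hence $\lambda=\pm1$. The projection of $C$ is thus $(a\pm sb)^2$, and $\psi$ restricts on $C$ to $s\mapsto[a\pm sb]$. This proves the claim.

By Proposition \ref{propQuadric}, two general points of $X$ lie on a smooth conic, and this conic is free. The indeterminacy locus of $\psi$ has codimension at least two, so a general small deformation $C$ of the conic avoids it \cite[II.3.7]{Ko}. The claim still applies to $C$. Let $H$ be the line bundle on $X$ which extends $\psi^*\OO(1)$. Then $H\cdot C=1$, while $\OO_X(1)\cdot C=2$. So $H$ is not a power of $\OO_X(1)$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}
Let $\widetilde X$ be the image of $X$ under the complete linear system $|\OO_X(1)|$. Then $X$ is the projection of $\widetilde X$ from a center disjoint from $\Sec\widetilde X$. So $\widetilde X$ is secant defective with the same $\delta$. Since $\dim\Sec^2\widetilde X\geq\dim\Sec^2X$, we have $\delta_2(\widetilde X)\leq2\delta$. Equality holds by Theorem \ref{thmIneq} and \eqref{gammadelta}. We may therefore assume that $X$ is linearly normal.

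If $n=2\delta$, we conclude by Lemma \ref{lemSeveri}. Assume that $n>2\delta$, so that $\delta\in\{1,2,4\}$ by Lemma \ref{lemAlgebra}. By Proposition \ref{propQuadric}, two general points of $X$ lie on a smooth conic in $X$. If $\Pic X$ is not generated by $\OO_X(1)$, then $X$ appears in Table \ref{table} by Theorem \ref{thmIR} and Lemma \ref{lemExclude}.

Suppose that $\Pic X$ is generated by $\OO_X(1)$. Then $\delta\neq1$ by Proposition \ref{propOne}. By Proposition \ref{propLinear} and Theorem \ref{thmSato}, $X$ is a projective space, a quadric or $\Gr(2,m)$, embedded by the ample generator of its Picard group. Since $\Sec X\neq\PP^N$, only $\Gr(2,m)$ with $m\geq6$ is possible.

The values of $\delta_1$ and the converse are recorded in Table \ref{table}. An isomorphic projection preserves $\dim\Sec X$, so it preserves $\delta_2$ exactly when it preserves $\dim\Sec^2X$. In that case $\Sec X\neq\Sec^2X$, so the projection is still secant defective.
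\end{proof}

\begin{proof}[Proof of Corollary \ref{corFano}]
By the Main Theorem, the VMRT at a general point is projectively equivalent to that of a manifold in the last column of Table \ref{table}. A Fano manifold of Picard number one with this VMRT at a general point is isomorphic to that manifold. This is the theorem of Mok \cite{Mok} for the Hermitian symmetric spaces, and of Hwang and Li \cite{HL} for the symplectic and odd symplectic Grassmannians.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corGap}]
Suppose that $\delta_2\neq2\delta$. By Theorem \ref{thmIneq} and \eqref{gammadelta}, we have $\delta_k\geq k\delta+1$ for $2\leq k\leq k_0$. Also $k_0\leq\lfloor n/\delta\rfloor$, because $\delta_{k_0}\leq n$. Therefore
\[N=n+\sum_{k=1}^{k_0}(n+1-\delta_k)\leq 2n+1-\delta+\sum_{k=2}^{\lfloor n/\delta\rfloor}(n-k\delta)=B(n,\delta)-\lfloor n/\delta\rfloor+1,\]
contrary to the hypothesis. So $\delta_2=2\delta$, and the Main Theorem applies.
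\end{proof}

\begin{remark}
By Zak's inequality, the conclusion of the Main Theorem holds as soon as $\delta_k=k\delta$ for one $k$ with $2\leq k\leq k_0$. We do not know whether it follows from a single equality $\delta_k=\delta_{k-1}+\delta$ with $k\geq3$. Theorem \ref{thmIneq} shows that $\gamma_{k-1}=\delta_{k-1}$ in that case.
\end{remark}

\end{document}
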